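\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\spn}{span}

\title{A counterexample to Kodaira's lemma for matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kodaira's lemma writes a big and nef divisor on a projective variety as the sum of an ample divisor and an effective one. Y.~Wang conjectured that a version of this, the weak Kodaira decomposition, holds on the Bergman fan of every matroid. We show that the conjecture is true in rank at most three and false in every higher rank. The counterexamples lie in the ordinary Chow ring of a matroid and come from convex functions on the ambient space. We also show that the analogue for matroids of the duality theorem of Boucksom, Demailly, P\u{a}un and Peternell fails.
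\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}
Throughout, matroids are finite and loopless, fans are simplicial, and Chow rings have real coefficients. A subdivision of a fan need not be rational unless we say so.

Let $M$ be a matroid of rank $r$ on a set $E$, with Bergman fan $\Sigma_M$ in $N=\R^E/\R(1,\dots,1)$. The Chow rings of $\Sigma_M$ and of its rational quasi-projective subdivisions satisfy the Hodge--Riemann relations \cite{AHK, ADH}, whether or not $M$ is realizable. This paper concerns another basic property of projective varieties, Kodaira's lemma: a nef divisor with positive top self-intersection is numerically the sum of an ample and an effective $\mathbb{Q}$-divisor \cite[Section~2.2]{La}.

Wang \cite[Definition~1.7]{W} formulates the lemma for fans as follows. Let $\Sigma$ be a quasi-projective subdivision of $\Sigma_M$. A nef class $B\in A^1(\Sigma)$ is {\em big} if $\deg B^{r-1}>0$. A {\em weak Kodaira decomposition} of $B$ consists of a quasi-projective subdivision $\pi:\Sigma'\to\Sigma$ and an expression
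\begin{equation}\label{eq-wkd}
\pi^*B=A+D+F \quad\text{in } A^1(\Sigma'),
\end{equation}
where $A$ is ample, $D$ is a nonnegative combination of the classes $x_\rho$ of rays, and $F$ is {\em numerically nef}, meaning that $\deg(Fx_\tau)\geq 0$ for every cone $\tau$ of codimension one. One thinks of $D$ as the part of an effective divisor that lies in the boundary and of $F$ as the rest.

\begin{theorem}\label{thm-Wang}
{\em \cite[Theorem~1.9]{W}}
Suppose that $M$ is realizable over some field, and let $\Sigma$ be a rational quasi-projective subdivision of $\Sigma_M$. Let $b$ be a nonnegative convex piecewise linear function on $N$ that is linear on each cone of $\Sigma$. If $\deg [b]^{r-1}>0$, then $[b]$ has a weak Kodaira decomposition.
\end{theorem}

From such a decomposition Wang derives a vanishing theorem of Kawamata--Viehweg type \cite[Theorem~1.8]{W}, and from that Speyer's conjecture on the $g$-polynomial for matroids realizable in any characteristic. Wang proposes that realizability is unnecessary.

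\begin{conjecture}\label{conj-Wang}
{\em \cite[Conjecture~1.10]{W}}
For every matroid $M$, every big and nef class on a rational quasi-projective subdivision of $\Sigma_M$ has a weak Kodaira decomposition.
\end{conjecture}

We determine the ranks in which this is true.

\begin{theorem}\label{thm-main}
Let $r$ be a positive integer.
\begin{enumerate}
\item If $r\leq 3$, then Conjecture~\ref{conj-Wang} holds for all matroids of rank $r$.
\item If $r\geq 4$, then there are a simple matroid $M$ of rank $r$ and a nonnegative convex piecewise linear function $b$ on $N$, linear on each cone of $\Sigma_M$, such that $\deg[b]^{r-1}>0$ and $[b]$ has no weak Kodaira decomposition.
\end{enumerate}
\end{theorem}

The examples in (2) satisfy every hypothesis of Theorem~\ref{thm-Wang} except realizability, and they need no initial subdivision. They do not affect Speyer's conjecture, which is proved for all matroids by a different argument in \cite[Part~2]{W}. We do not decide whether the vanishing in \cite[Theorem~1.8]{W} holds for all big and nef classes.

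On a variety, Kodaira's lemma implies that a big class has positive degree on any curve that moves in a covering family. We construct a numerical substitute for such a curve on which a big and nef class has degree zero. It is assembled from a configuration of lines with very many triple points, which comes from a graph whose edges split into large induced matchings, in the sense of Ruzsa and Szemer\'edi \cite{RS}. The idea of using such graphs to build matroids with more triple points than geometry allows is due to Guth and Suk \cite{GS}, who showed in this way that the joints theorem fails for matroids. The particular graph that we use is a well-known one defined by disjoint subsets; compare \cite{FF}. In Section~\ref{sec-curves} we show that the same curve class contradicts the analogue for matroids of the duality theorem of \cite{BDPP}.

Our notation is as follows. For $X\subseteq E$, the image in $N$ of the indicator vector of $X$ is $e_X$. The cones of $\Sigma_M$ are spanned by the vectors $e_X$ for chains of nonempty proper flats $X$. Piecewise linear functions are continuous and positively homogeneous. A function $G$ that is linear on the cones of $\Sigma$ has class $[G]=\sum_\rho G(u_\rho)x_\rho$, where $u_\rho$ is the chosen generator of the ray $\rho$, and $A^1(\Sigma)$ is the space of such functions modulo linear ones. As in \cite{AHK}, a class is {\em nef} (respectively, {\em ample}) if for each cone $\tau$, including $\tau=0$, it has a representative that vanishes on $\tau$ and is nonnegative (respectively, positive) on the rays of the link of $\tau$. A convex function on $N$ that is linear on the cones of $\Sigma$ has nef class. We write $\alpha=\sum_{X\ni y}x_X\in A^1(\Sigma_M)$. This class does not depend on $y\in E$, is represented by a convex function, and satisfies $\deg\alpha^{r-1}=1$.

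\section{Constructions}\label{sec-constructions}
Here we define the counterexample of rank four and state the results from which Theorem~\ref{thm-main}(2) follows. Set
\[ n=\binom{18}{6}=18564,\qquad k=\binom{12}{6}=924,\qquad d=460. \]
These numbers are chosen so that $4$ divides $d$ and
\begin{equation}\label{eq-numbers}
8n\leq d^2,\qquad k-2d+2=6>0.
\end{equation}

Let $R,S,T$ denote $6$-element subsets of $\{1,\dots,18\}$. Let $W$ be a set consisting of one element $h_{RS}$ for each ordered pair $(R,S)$ with $R\cap S=\emptyset$, and two further elements $w_T,w'_T$ for each $T$. Let $U_i=\{i\}\times\Z/d$ for $1\leq i\leq 4$, and let $U=U_1\cup\dots\cup U_4$. The ground set is $E=W\sqcup U$.

The {\em special lines}, of types $1$, $2$ and $3$, are the sets
\[ \ell^1_R=\{h_{RS}: S\cap R=\emptyset\},\qquad
\ell^2_S=\{h_{RS}: R\cap S=\emptyset\},\qquad
\ell^3_T=\{w_T,w'_T\}. \]
They form a family $\cL$ with $3n$ members. For each ordered partition $(R,S,T)$ of $\{1,\dots,18\}$, put
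\[ P_{RST}=\ell^1_R\cup\ell^2_S\cup\ell^3_T, \]
and let $\cP$ be the family of these sets. Each special line occurs in exactly $k$ of these unions.

Give the special lines pairwise distinct labels $(p_\ell,q_\ell)\in(\Z/d)^2$, in such a way that $(p_\ell\bmod 2,\ q_\ell\bmod 4)$ is $(0,0)$ for type $1$, $(1,2)$ for type $2$, and $(0,2)$ for type $3$. This is possible because there are $d^2/8\geq n$ labels of each kind. For $\ell\in\cL$ and $a\in\Z/d$, put
\[ V_{\ell,a}=\{(1,a),\ (2,a+p_\ell),\ (3,a+q_\ell),\ (4,a+p_\ell+q_\ell)\},
\qquad Q_{\ell,a}=\ell\cup V_{\ell,a}. \]
For fixed $\ell$, the $d$ sets $V_{\ell,a}$ partition $U$. Let $\cQ$ be the family of the $3nd$ sets $Q_{\ell,a}$. We call the members of $\cP\cup\cQ$ {\em special planes}.

Finally, define linear functions $\varphi_1,\dots,\varphi_4$ and a nonnegative convex function $b$ on $\R^E$ by
\[ \varphi_i(z)=\sum_{u\in U_i}z_u,\qquad b=\varphi_1-\min(\varphi_1,\varphi_2,\varphi_3,\varphi_4). \]
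Since the sets $U_i$ have the same size, $b$ descends to $N$.

\begin{theorem}\label{thm-matroid}
There is a simple matroid $M_0$ of rank $4$ on $E$ with the following flats.
\begin{enumerate}
\item The flats of rank $2$ are the special lines and the pairs that lie in no special line.
\item The flats of rank $3$ are the special planes, together with those of the following sets that lie in no special plane: the sets $\ell\cup\{y\}$ with $\ell\in\cL$ and $y\notin\ell$, and the triples that meet every special line in at most one element.
\end{enumerate}
The function $b$ is linear on each cone of $\Sigma_{M_0}$, and its class $B$ satisfies
\[ B=d\alpha-\sum_{Q\in\cQ}x_Q,\qquad \deg B^3=d^3-3nd>0. \]
\end{theorem}

For $m\geq 0$, let $M_m$ be obtained from $M_0$ by adding coloops $c_1,\dots,c_m$. Fix $y_0\in E$. The map $z\mapsto(z|_E,\ z_{c_1}-z_{y_0},\dots,z_{c_m}-z_{y_0})$ identifies the ambient space of $\Sigma_{M_m}$ with $N\times\R^m$, compatibly with the lattices, and gives
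\[ |\Sigma_{M_m}|=|\Sigma_{M_0}|\times\R^m. \]
We regard $N$ as the subspace $N\times\{0\}$.

Call a function $G$ on $|\Sigma_{M_m}|$ {\em subharmonic} if it is linear on the cones of some subdivision of $\Sigma_{M_m}$ and its class on that subdivision is numerically nef. For a nonempty proper flat $X$ of $M_0$ we write $g(X)=G(e_X)$, and we abbreviate $g(\{y\})$ to $g(y)$. The following inequality does not depend on the subdivision, and so it controls all possible decompositions \eqref{eq-wkd} at once.

\begin{theorem}\label{thm-inequality}
There are integers $\mu_y\geq 0$, for $y\in W$, such that for every $m\geq 0$ and every subharmonic function $G$ on $|\Sigma_{M_m}|$ we have
\begin{equation}\label{eq-key}
6\sum_{\ell\in\cL}g(\ell)+2\sum_{Q\in\cQ}g(Q)+\sum_{y\in W}\mu_y\,g(y)\ \geq\ 0.
\end{equation}
\end{theorem}

Observe that $b(e_X)=0$ for every flat $X$ that appears in \eqref{eq-key}.

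\section{Proofs}\label{sec-proofs}
We prove Theorems~\ref{thm-matroid} and~\ref{thm-inequality}, and then deduce Theorem~\ref{thm-main}. The first step is to record how the special lines and planes meet.

\begin{lemma}\label{lem-incidence}
The following hold.
\begin{enumerate}
\item Two distinct special lines share at most one element. If they meet, then they have types $1$ and $2$ and lie in a common member of $\cP$.
\item A special plane meets each special line in at most one element, apart from the lines used to define it.
\item The intersection of two distinct special planes is contained in a special line or has at most two elements.
\end{enumerate}
\end{lemma}

\begin{proof}
The only nonempty intersections of distinct special lines are $\ell^1_R\cap\ell^2_S=\{h_{RS}\}$, for disjoint $R$ and $S$. This gives (1). It also gives (2), since a special plane is defined using at most one line of each type.

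For (3), first note that $P_{RST}\cap Q_{\ell,a}\subseteq\ell$. Next consider distinct partitions $(R,S,T)$ and $(R',S',T')$, which agree in at most one position. If $R=R'$, then $P_{RST}\cap P_{R'S'T'}=\ell^1_R$, and the case $S=S'$ is symmetric. If $T=T'$, then $R\cup S=R'\cup S'$ and $R\neq R'$. Hence $R$ meets $S'$ and $R'$ meets $S$, so there are no elements $h_{RS'}$ or $h_{R'S}$, and the intersection is $\ell^3_T$. If the partitions agree nowhere, then the only possible common elements are $h_{RS'}$ and $h_{R'S}$.

It remains to consider $Q_{\ell,a}$ and $Q_{\ell',a'}$. If $\ell=\ell'$, their intersection is $\ell$. Otherwise put $(p,q)=(p_\ell-p_{\ell'},\,q_\ell-q_{\ell'})\neq(0,0)$. The size of $V_{\ell,a}\cap V_{\ell',a'}$ is the number of entries of $(0,p,q,p+q)$ that equal $a'-a$. If any three entries were equal we would have $p=q=0$, so this size is at most $2$. That settles the case $\ell\cap\ell'=\emptyset$. If $\ell$ and $\ell'$ meet, then they have types $1$ and $2$, so $p$ is odd and $q\equiv 2\pmod 4$. The four entries are then distinct modulo $4$. Thus the two planes share one element of $W$ and at most one element of $U$.
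\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-matroid}]
Call the sets listed in parts (1) and (2) of the theorem {\em lines} and {\em planes}. By Lemma~\ref{lem-incidence}(1), any two elements lie on a unique line. Every plane is a proper subset of $E$ and contains three noncollinear elements.

Every plane contains the line through any two of its elements. For special planes this follows from Lemma~\ref{lem-incidence}(2), and for the triples it is clear. For a nonspecial plane $\ell\cup\{y\}$, no special line through $y$ meets $\ell$, since otherwise $\ell\cup\{y\}$ would lie in a special plane by Lemma~\ref{lem-incidence}(1).

We claim that every noncollinear triple $I$ lies in exactly one plane. Suppose that $I$ lies in a special plane. That special plane is unique by Lemma~\ref{lem-incidence}(3). It contains every set $\ell\cup\{y\}$ that contains $I$, so no nonspecial plane contains $I$. Suppose instead that $I$ lies in no special plane. By Lemma~\ref{lem-incidence}(1), at most one special line $\ell$ contains two elements of $I$. The unique plane containing $I$ is then $\ell\cup I$ if there is such a line, and $I$ itself if there is not.

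It follows that the empty set, the singletons, the lines, the planes and $E$ form a family closed under intersection. Moreover, the members that cover a given member $X$ induce a partition of $E\smallsetminus X$. These are the axioms for the flats of a matroid, which is simple and has rank $4$.

Let $X_1\subset X_2\subset X_3$ be a maximal chain of nonempty proper flats. If $X_3\notin\cQ$, then $X_3$ has at most three elements of $U$, and we choose $i$ with $X_3\cap U_i=\emptyset$. If $X_3\in\cQ$, then all four functions $\varphi_j$ agree on the indicator vector of $X_3$, and we choose $i$ with $X_2\cap U_i=\emptyset$. In both cases $b=\varphi_1-\varphi_i$ on the corresponding cone. We also see that $b(e_X)=|X\cap U_1|$ for proper flats $X\notin\cQ$, while $b(e_Q)=|Q\cap U_1|-1$ for $Q\in\cQ$. Hence $B=d\alpha-\sum_Q x_Q$.

Distinct members of $\cQ$ are incomparable, so $x_Qx_{Q'}=0$ for $Q\neq Q'$. Computing $\alpha$ with an element outside $Q$ gives $\alpha x_Q=0$. Computing it with an element $y\in Q$ then gives
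\[ x_Q^2=-x_Q\sum_{y\in X\subsetneq Q}x_X. \]
The star of the ray $e_Q$ is the Bergman fan of the rank $3$ matroid $M_0|Q$, and the sum restricts to the class $\alpha$ of that matroid, whose square has degree $1$. Therefore $\deg x_Q^3=1$ and $\deg B^3=d^3-|\cQ|=d^3-3nd$. This is positive by \eqref{eq-numbers}.
\end{proof}

For the proof of Theorem~\ref{thm-inequality}, fix a subharmonic function $G$ on $|\Sigma_{M_m}|$ and a subdivision $\Sigma'$ as in the definition. Flats will be flats of $M_0$. We write $\partial_vG(z)$ for the one-sided derivative of $G$ at $z$ in the direction $v$.

\begin{lemma}\label{lem-subharmonic}
The function $G$ has the following properties.
\begin{enumerate}
\item It is convex on $\sigma\times\R^m$ for every cone $\sigma$ of $\Sigma_{M_0}$.
\item Let $\tau$ be a two-dimensional cone of $\Sigma_{M_0}$, and let $X_1,\dots,X_s$ be the flats that complete its chain to a maximal one. Put $v_i=e_{X_i}$ and $v=\sum_i v_i\in\spn\tau$. Then
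\[ \sum_i\partial_{v_i}G(z)\geq\partial_vG(z) \]
for all $z$ in a dense open subset of $\tau\times\R^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each set $\sigma\times\R^m$ is a union of cones of $\Sigma'$. Let $\tau'$ be a cone of $\Sigma'$ of codimension one, and let $z$ be a point in its relative interior. Up to a positive factor depending on the ray generators, $\deg([G]x_{\tau'})$ is the weight of $\tau'$ in the tropical divisor of $G$; see \cite[Section~3]{AR} for the formula.

If $z$ is interior to $\sigma\times\R^m$ for a maximal cone $\sigma$, this weight is a positive multiple of $\partial_wG(z)+\partial_{-w}G(z)$, where $w\in\spn\sigma\times\R^m$ is transverse to $\tau'$. So $G$ is convex across every interior wall of the convex set $\sigma\times\R^m$, which proves (1). If $\tau'\subseteq\tau\times\R^m$, then the balancing relation at $\tau'$ is $\sum_i v_i=v$, and the weight is a positive multiple of $\sum_i\partial_{v_i}G(z)-\partial_vG(z)$. This proves (2).
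\end{proof}

For distinct comparable nonempty proper flats $X$ and $Y$, put
\[ g(Y|X)=\partial_{e_Y}G(e_X). \]
A convex positively homogeneous function is subadditive, so Lemma~\ref{lem-subharmonic}(1) gives
\begin{equation}\label{eq-subadditive}
g(Y|X)\leq g(Y).
\end{equation}
The next lemma removes all dependence on $\Sigma'$.

\begin{lemma}\label{lem-wall}
Let $X$ and $Y$ be distinct comparable nonempty proper flats, and let $X_1,\dots,X_s$ be the flats that complete them to a maximal chain. If $\sum_i e_{X_i}=p\,e_X+q\,e_Y$ in $N$, then
\[ \sum_i g(X_i|X)\geq p\,g(X)+q\,g(Y|X). \]
\end{lemma}

\begin{proof}
Let $\tau$ be the cone spanned by $e_X$ and $e_Y$, and define $v_i$ and $v$ as in Lemma~\ref{lem-subharmonic}. Put $G_1(w)=\partial_wG(e_X)$ and $G_2(w)=\partial_wG_1(e_Y)$. By Lemma~\ref{lem-subharmonic}(1), for each $i$ the functions $G_1$ and $G_2$ are convex and positively homogeneous on
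\[ (\R e_X+\R_{\geq0}e_Y+\R_{\geq0}v_i)\times\R^m
\quad\text{and}\quad
(\spn\tau+\R_{\geq0}v_i)\times\R^m, \]
respectively. In particular $G_2(v_i)\leq G_1(v_i)=g(X_i|X)$. The homogeneity of $G$ gives $G_1(te_X+t'e_Y)=t\,g(X)+t'g(Y|X)$ for $t\in\R$ and $t'\geq0$. Hence $G_2$ is linear on $\spn\tau$, and $G_2(v)=p\,g(X)+q\,g(Y|X)$.

Fix a small $\varepsilon>0$ and let $z_0=e_X+\varepsilon e_Y$. As $G$ is piecewise linear, we have $G(z)=G(z_0)+G_2(z-z_0)$ for all $z\in|\Sigma_{M_m}|$ near $z_0$. Choose such a point $z\in\tau\times\R^m$ at which Lemma~\ref{lem-subharmonic}(2) applies. Using the subadditivity of $G_2$ twice, we obtain
\[ \sum_i G_2(v_i)\ \geq\ \sum_i\partial_{v_i}G(z)\ \geq\ \partial_vG(z)\ \geq\ -G_2(-v)\ =\ G_2(v). \qedhere \]
\end{proof}

\begin{lemma}\label{lem-plane}
Let $X$ be a flat of rank $3$ and let $y\in X$. Let $L_1,\dots,L_j$, with $j\geq1$, be distinct flats of rank $2$ with $y\in L_i\subset X$, and suppose that every other such flat has two elements. Put $Z=X\smallsetminus(L_1\cup\dots\cup L_j)$. Then
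\[ \sum_{i=1}^j g(L_i|X)+\sum_{y'\in Z}g(y'|X)\ \geq\ g(X)+(j-1)\,g(y|X). \]
\end{lemma}

\begin{proof}
The flats strictly between $\{y\}$ and $X$ are the $L_i$ and the pairs $\{y,y'\}$ with $y'\in Z$. Their vectors sum to $e_X+(j+|Z|-1)e_{\{y\}}$. By Lemma~\ref{lem-wall},
\[ \sum_{i} g(L_i|X)+\sum_{y'\in Z}g(\{y,y'\}|X)\ \geq\ g(X)+(j+|Z|-1)\,g(y|X). \]
The same lemma, applied to the chain $\{y,y'\}\subset X$, gives
\[ g(y|X)+g(y'|X)\geq g(\{y,y'\}|X) \]
for each $y'\in Z$. The sum of all these inequalities is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-inequality}]
Let $P=P_{RST}\in\cP$, and write $h_P=h_{RS}$. By Lemma~\ref{lem-incidence}(2), the special lines contained in $P$ are exactly $\ell^1_R$, $\ell^2_S$ and $\ell^3_T$. We apply Lemma~\ref{lem-plane} to $P$ twice, first with $y=h_P$ and the lines $\ell^1_R,\ell^2_S$, and then with $y=w_T$ and the line $\ell^3_T$:
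\begin{align*}
g(\ell^1_R|P)+g(\ell^2_S|P)+\sum_{y\in\ell^3_T}g(y|P)&\ \geq\ g(P)+g(h_P|P),\\
g(\ell^3_T|P)+\sum_{y\in\ell^1_R\cup\ell^2_S}g(y|P)&\ \geq\ g(P).
\end{align*}
When we add these, the term $g(h_P|P)$ cancels. All remaining derivatives are on the left, so \eqref{eq-subadditive} yields
\begin{equation}\label{eq-P}
\sum_{\ell\in\cL,\ \ell\subset P}g(\ell)+\sum_{y\in P\smallsetminus\{h_P\}}g(y)\ \geq\ 2g(P).
\end{equation}

Now fix $\ell\in\cL$, and let $O_\ell$ be the set of elements that lie in no special plane containing $\ell$. Since the sets $V_{\ell,a}$ cover $U$, we have $O_\ell\subseteq W$. The flats of rank $3$ containing $\ell$ are $k$ members of $\cP$, $d$ members of $\cQ$, and the sets $\ell\cup\{y\}$ for $y\in O_\ell$. As $e_E=0$, their vectors sum to $(k+d+|O_\ell|-1)e_\ell$. Apply Lemma~\ref{lem-wall} with $X=\ell$ and with $Y$ a singleton in $\ell$, and then use \eqref{eq-subadditive}. This gives
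\[ \sum_{P\supset\ell}g(P)+\sum_{Q\supset\ell}g(Q)+\sum_{y\in O_\ell}g(\ell\cup\{y\})\ \geq\ (k+d+|O_\ell|-1)\,g(\ell), \]
where $P$ ranges over $\cP$ and $Q$ over $\cQ$. For $y\in O_\ell$, Lemma~\ref{lem-plane} with $j=1$ and $L_1=\ell$, followed by \eqref{eq-subadditive}, shows that $g(\ell\cup\{y\})\leq g(\ell)+g(y)$. Therefore
\begin{equation}\label{eq-l}
\sum_{P\supset\ell}g(P)+\sum_{Q\supset\ell}g(Q)+\sum_{y\in O_\ell}g(y)\ \geq\ (k+d-1)\,g(\ell).
\end{equation}

Add $3$ times \eqref{eq-P} for each $P\in\cP$ and $2$ times \eqref{eq-l} for each $\ell\in\cL$, and move all terms to the left. Each $P$ contains three special lines, so $g(P)$ has coefficient $0$. Each $Q$ contains one special line, so $g(Q)$ has coefficient $2$. The coefficient of $g(\ell)$ is $3k-2(k+d-1)$, which is $6$ by \eqref{eq-numbers}. The remaining terms are multiples of $g(y)$ for $y\in W$, with nonnegative integer coefficients that do not depend on $G$ or $m$.
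\end{proof}

We will need the Hodge index theorem in the following form, which is a special case of the Hodge--Riemann relations.

\begin{theorem}\label{thm-Hodge}
{\em \cite{AHK}, \cite[Theorem~1.6]{ADH}}
Let $\Sigma$ be a rational quasi-projective subdivision of the Bergman fan of a matroid of rank $r\geq3$, and let $H$ be an ample class. Then the form $(\xi,\eta)\mapsto\deg(\xi\eta H^{r-3})$ on $A^1(\Sigma)$ is nondegenerate and has exactly one positive eigenvalue.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
(1) Let $B$ be big and nef on a rational quasi-projective subdivision $\Sigma$, and let $H$ be ample on $\Sigma$. If $r=1$ there is nothing to prove. If $r=2$, then $B-\varepsilon H$ has positive degree for small $\varepsilon>0$, so we may take $A=\varepsilon H$, $D=0$ and $F=B-\varepsilon H$.

Let $r=3$, and let $Z$ be the set of rays $\rho$ with $\deg(Bx_\rho)=0$. We claim that some nonnegative combination $D_0$ of the classes $x_\rho$, $\rho\in Z$, satisfies $\deg(D_0x_\rho)<0$ for all $\rho\in Z$. If not, then by linear programming duality there is a combination $Y=\sum_{\rho\in Z}t_\rho x_\rho$, with the $t_\rho$ nonnegative and not all zero, such that $\deg(Yx_\rho)\geq0$ for all $\rho\in Z$. Then $\deg Y^2\geq0$ and $\deg(BY)=0$. Since $\deg B^2>0$, Theorem~\ref{thm-Hodge} forces $Y=0$. This is impossible, because $\deg(HY)>0$.

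For small $\varepsilon>0$, the class $B-\varepsilon D_0$ therefore has positive degree on every $x_\rho$. So does $F=B-\varepsilon D_0-\delta H$ for small $\delta>0$. Thus $B=\delta H+\varepsilon D_0+F$ is a weak Kodaira decomposition.

(2) Put $m=r-4$ and $M=M_m$, and define
\[ b_m(z,t)=b(z)+|t_1|+\dots+|t_m| \qquad\text{on } N\times\R^m. \]
This function is nonnegative and convex. It is linear on each cone of $\Sigma_{M_m}$, because such a cone projects into a cone of $\Sigma_{M_0}$ and no difference of two coordinates changes sign on it. Its top degree may be computed on the product of $\Sigma_{M_0}$ with the fan of orthants in $\R^m$, which has the same support. By Theorem~\ref{thm-matroid},
\[ \deg[b_m]^{3+m}=\frac{(3+m)!}{3!}\,2^m\deg B^3>0. \]

Suppose that $\pi^*[b_m]=A+D+F$ is a weak Kodaira decomposition on a subdivision $\Sigma'$. The ample class $A$ has a representative $G_A$ that is positive away from the origin, and $D$ has a nonnegative representative $G_D$. Then $G=b_m-G_A-G_D$ represents $F$, so it is subharmonic, and $G<b_m$ away from the origin. Since $b_m(e_X)=0$ for every flat $X$ appearing in \eqref{eq-key}, we have $g(X)<0$ for all of these flats. The left side of \eqref{eq-key} is then negative, contradicting Theorem~\ref{thm-inequality}.
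\end{proof}

\section{Movable curve classes}\label{sec-curves}
On a smooth complex projective variety, a curve class that is nonnegative on all effective divisors is a limit of nonnegative combinations of pushforwards of complete intersections of ample divisors on birational models \cite[Theorem~2.2]{BDPP}. We now formulate the corresponding statement for $M_0$ and show that it is false.

By a {\em curve class} we mean a linear functional on $A^1(\Sigma_{M_0})$. A subdivision $\pi:\Sigma'\to\Sigma_{M_0}$ has a pushforward $\pi_*[G]=\sum_X G(e_X)x_X$. In keeping with \eqref{eq-wkd}, call a curve class {\em movable} if it is nonnegative on $\pi_*(D+F)$ whenever $\pi$ is a subdivision, $D$ is a nonnegative combination of classes of rays, and $F$ is numerically nef. A {\em complete intersection} is a curve class of the form $\xi\mapsto\deg(\pi^*\xi\cdot AA')$, where $A$ and $A'$ are ample on a rational subdivision.

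\begin{corollary}\label{cor-BDPP}
There is a movable curve class on $\Sigma_{M_0}$ that has degree zero on a big and nef class. It does not lie in the closed convex cone generated by the complete intersections.
\end{corollary}

\begin{proof}
Let $C([G])$ be the left side of \eqref{eq-key}. A linear function and its negative are both subharmonic, so this expression vanishes on linear functions and defines a curve class $C$. Its coefficients are nonnegative, so $C$ is movable by Theorem~\ref{thm-inequality}. We have $C(B)=0$ for the class $B$ of Theorem~\ref{thm-matroid}. Computing $\alpha$ with an element of a special line shows that $C(\alpha)>0$.

It therefore suffices to show that every complete intersection $\gamma$ satisfies
\begin{equation}\label{eq-rKT}
\deg(B^3)\,\gamma(\alpha)\ \leq\ 4\deg(\alpha B^2)\,\gamma(B).
\end{equation}
This is a reverse Khovanskii--Teissier inequality of the kind proved in \cite{HX}; we give the short argument. We work on the subdivision defining $\gamma$, where $\alpha$ and $B$ remain nef, and we omit $\deg$ and $\pi^*$.

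Let $H,K,K_1,K_2$ be nef classes. Products of three nef classes are nonnegative, and by Theorem~\ref{thm-Hodge} and continuity the form $(\xi,\eta)\mapsto H\xi\eta$ has at most one positive eigenvalue. We claim that
\[ (HK^2)(HK_1K_2)\ \leq\ 2(HKK_1)(HKK_2). \]
We may assume that $HK^2>0$. Write $K_i=\lambda_iK+K_i'$ with $HKK_i'=0$, so that $\lambda_i\geq0$. The form is negative semidefinite on the orthogonal complement of $K$, and $-H(K_i')^2\leq\lambda_i^2HK^2$ because $HK_i^2\geq0$. By Cauchy--Schwarz, $HK_1'K_2'\leq\lambda_1\lambda_2HK^2$, and the claim follows.

Taking $(H,K,K_1,K_2)$ to be $(A',B,\alpha,A)$ and then $(B,B,\alpha,A')$, we find
\[ (B^3)(B^2A')(\alpha AA')\ \leq\ 2(B^3)(\alpha BA')(BAA')\ \leq\ 4(\alpha B^2)(B^2A')(BAA'). \]
Since $A'-\varepsilon B$ is ample for small $\varepsilon>0$, we have $B^2A'\geq\varepsilon B^3>0$. Dividing by $B^2A'$ gives \eqref{eq-rKT}.
\end{proof}

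\end{document}
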